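# A multi-parameter generalization of the Shannon–Khinchin axioms and its uniqueness theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wada and Suyari characterized the Sharma–Taneja–Mittal entropy by assuming the trace form and a Shannon additivity with two prescribed power weights. We remove the trace form, the weights, the linearity of the rule and the restriction to two parameters. Our main axiom says only that a branch of a compound experiment enters the entropy through $r$ continuous statistics. Under a cancellation axiom, which we prove to be automatic for analytic entropies, the entropy is then a function of at most $r$ generalized power sums $\sum_i p_i^\lambda(\ln p_i)^k$. Equivalently, it is a function of a Tsallis entropy whose index is a matrix of size at most $r$. In the trace-form class we also classify the solutions without cancellation, and we find exactly which exponents are compatible with maximality.

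## I. Introduction

Power-law statistics in complex systems have motivated many deformations of the Boltzmann–Gibbs–Shannon (BGS) entropy. One of the most studied is the entropy of Sharma, Taneja and Mittal (STM) [1,2], later rederived in statistical physics [3,4]:
$$
S_{\alpha,\beta}(p)=\sum_i\frac{p_i^\alpha-p_i^\beta}{\beta-\alpha}. \tag{1}
$$
It reduces to Tsallis' entropy [5] for $\beta=1$ and to Kaniadakis' entropy for $\alpha+\beta=2$. Families with many more parameters have also been constructed [6].

Such entropies are usually justified by modifying the additivity in the Shannon–Khinchin (SK) axioms [7]. Suyari [8] introduced one power weight into this rule, and Wada and Suyari [9] obtained Eq. (1) from a rule with two. Jizba and Arimitsu [10] and Ilić and Stanković [11] used quasi-linear means and pseudo-additions. Each of these theorems prescribes the shape of the rule.

Other results assume the trace form $S=\sum_i s(p_i)$. For bilinear composition laws with unknown weights there is a developed theory of sum-form equations, in which powers and logarithms appear [12,13]. For a law of unspecified shape, Enciso and Tempesta [14] singled out Tsallis' entropy under smoothness assumptions. Recently Bom and Bessa [15] did so for continuous $s$ and unbounded $S$, using only products with two uniform distributions. In [14,15] a subsystem is described by one number, which excludes the general entropy (1). Shorrocks' theorem on decomposable inequality indices [16] likewise allows one index per subgroup, besides its size and mean.

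The purpose of this paper is to treat an unspecified rule with any finite number of statistics, without the trace form. To our knowledge this has not been done before. The result is analogous to the Darmois–Koopman–Pitman theorem, in which a sufficient statistic of fixed dimension forces an exponential family.

Section II isolates the properties of the two-parameter additivity that we retain. Section III proves the uniqueness theorem. Section IV treats trace-form entropies, maximality and examples. Section V derives the resulting Shannon additivity and relates it to a Leibniz rule. Section VI concludes.

## II. Beyond the two-parameter Shannon additivity

Let $\Delta_n$ be the simplex of distributions on $n$ outcomes, and put $g_p(\lambda)=\sum_i p_i^\lambda$. Consider a two-stage tree with first-stage distribution $p$, conditional distributions $q^i$, and joint probabilities $p_{ij}=p_iq^i_j$. For $\alpha,\beta>0$, the additivity of Ref. [9] is
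$$
S(p_{ij})=\sum_i p_i^\alpha S(q^i)+\sum_i s(p_i)\,g_{q^i}(\beta). \tag{2}
$$
Take two branches $q$ and $w$, of probabilities $t$ and $1-t$. Up to terms independent of $q$, the tree has
$$
S=t^\alpha S(q)+s(t)\,g_q(\beta),\qquad g(\beta)=t^\beta g_q(\beta). \tag{3}
$$
Thus the branch $q$ enters through two numbers, and these can be recovered from the corresponding numbers of the tree. We keep only these two qualitative features.

A *configuration* is a finite list $x$ of nonnegative numbers, taken up to order and up to zero entries. Write $|x|=\sum_i x_i$ for its mass, $x\oplus y$ for concatenation, and $\hat S(x)=S(x/|x|)$. Two configurations are *interchangeable*, written $x\sim y$, if
$$
|x|=|y|\quad\text{and}\quad \hat S(x\oplus w)=\hat S(y\oplus w)\ \text{ whenever } |w|>0 .
$$

We allow $S$ to be vector-valued, so that several entropies can be treated together. The axioms are the following.

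- **[MSK1]** *Continuity.* $S$ is continuous on each $\Delta_n$.
- **[MSK2]** *Symmetry and expandability.* $S$ is unchanged by permuting the outcomes or adding an outcome of probability zero.
- **[MSK3]** *Grouping with $r$ statistics.* For every $n$ there is a continuous map $A_n:\Delta_n\to\mathbb R^r$ such that, for $q\in\Delta_n$, $0<t<1$ and every distribution $w$,
$$
S\big(tq\oplus(1-t)w\big)=\Phi_n\big(A_n(q),t,w\big).
$$
The functions $\Phi_n$ are arbitrary.
- **[MSK4]** *Cancellation.* If $x\oplus u\sim y\oplus u$, then $x\sim y$.

The last axiom says that one additional branch cannot hide the difference between two branches in all further surroundings. It holds whenever, for fixed $t$ and $w$, the value $S(tq\oplus(1-t)w)$ determines $S(q)$. Indeed, $\hat S(x\oplus w\oplus u)=\hat S(y\oplus w\oplus u)$ then gives $\hat S(x\oplus w)=\hat S(y\oplus w)$.

By Eq. (3), the axioms of Ref. [9] imply [MSK1]–[MSK4] for the pair $(S,g(\beta))$, with $r=2$. For symmetric entropies, the systems of Refs. [7,8,10,11] imply them with $r=1$ and $A_n=S$.

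## III. The multi-parameter axioms and the uniqueness theorem

Call a real monic polynomial $Q$ *admissible* if all its roots have positive real part. Put $d=\deg Q$ and $\theta=x\,d/dx$. Let $V_Q$ be the space of real solutions on $(0,\infty)$ of
$$
(\theta-1)\,Q(\theta)f=0 .
$$
It is spanned by the real and imaginary parts of $x^\lambda(\ln x)^k$, where $\lambda$ is a root of $(\lambda-1)Q(\lambda)$ and $k$ is less than its multiplicity. It has dimension $d+1$ and is invariant under dilations. Its elements extend continuously by $f(0)=0$.

Choose a basis $f_0(x)=x,f_1,\dots,f_d$, and define the generalized power sums
$$
Z_Q(x)=\sum_i\big(f_0(x_i),\dots,f_d(x_i)\big).
$$

**Theorem 1.** *Let $S$ satisfy [MSK1]–[MSK3].*

*(i) $S$ satisfies [MSK4] if and only if there is an admissible $Q$ such that*
$$
x\sim y\iff Z_Q(x)=Z_Q(y). \tag{4}
$$
*This $Q$ is unique, and its degree is the least $r$ for which [MSK3] holds. Moreover,*
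$$
S(p)=F\big(Z_Q(p)\big), \tag{5}
$$
*with $F$ continuous on each $Z_Q(\Delta_n)$.*

*(ii) If $S$ is real-analytic in the interior of each $\Delta_n$, then [MSK4] holds.*

*Conversely, every function of the form (5) satisfies [MSK1]–[MSK3] with $r=\deg Q$.*

We call $Q$ the *polynomial of $S$*. Its roots are the entropic parameters. The proof uses two elementary lemmas.

**Lemma 1.** *If $k>m$, every continuous map $[0,1]^k\to\mathbb R^m$ takes the same value at two points lying on opposite faces.*

*Proof.* The boundary of the cube is a centrally symmetric $(k-1)$-sphere, and its antipodal points lie on opposite faces. Apply the Borsuk–Ulam theorem. ∎

**Lemma 2.** *Let $f:(0,\infty)\to\mathbb R^m$ be continuous, with linearly independent components and $f(0^+)=0$. Suppose that the span $V$ of the components is invariant under dilations and contains a function equal to $x$ near $0$. Then $V=V_Q$ for an admissible $Q$ of degree $m-1$.*

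*Proof.* Write $f(tx)=T_tf(x)$. The vectors $f(x)$ span $\mathbb R^m$, so $T_t$ is a continuous one-parameter matrix group, $T_t=t^L$, and it tends to $0$ as $t\to0$. Hence the eigenvalues of $L$ have positive real part, and $\theta f=Lf$.

By the Cayley–Hamilton theorem, $P(\theta)f=0$ for the characteristic polynomial $P$ of $L$. Comparing dimensions shows that $V$ is the whole solution space of this equation. One solution equals $x$ near $0$, so $P(1)=0$. ∎

**Proof of Theorem 1.** The relation $\sim$ is an equivalence relation compatible with $\oplus$ and with dilations. By [MSK1] it is closed in $[0,\infty)^n\times[0,\infty)^n$ for each $n$. Letting $w\to0$ shows that $x\sim y$ implies $\hat S(x)=\hat S(y)$ when $|x|>0$.

Define
$$
a_n(x)=\big(|x|,\ |x|A_n(x/|x|)\big),\qquad a_n(0)=0 .
$$
This is a continuous map $[0,\infty)^n\to\mathbb R^{r+1}$, and [MSK3] gives
$$
a_n(x)=a_n(y)\ \Longrightarrow\ x\sim y. \tag{6}
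$$
We assume [MSK4] in Steps 1–5.

*Step 1: a topological group.* By [MSK4], the classes $[x]$ form a cancellative commutative monoid. It embeds in its group $G$ of differences, in which
$$
[x]-[y]=[x']-[y']\iff x\oplus y'\sim x'\oplus y .
$$
Put $B_n=[0,n]^n\times[0,n]^n$, $\sigma_n(x,y)=[x]-[y]$ and $K_n=\sigma_n(B_n)$. The displayed relation is closed, so $K_n$ is compact Hausdorff in the quotient topology. The inclusions $K_n\to K_{n+1}$ are continuous injections, hence embeddings.

Give $G=\bigcup K_n$ the direct limit topology: $U$ is open exactly when every $\sigma_n^{-1}(U)$ is open in $B_n$. We use three standard facts about direct limits of increasing sequences of compact Hausdorff spaces [17]:

- the limit $G$ is Hausdorff;
- each compact subset of $G$ lies in some $K_n$;
- $G\times G$ is the direct limit of the spaces $K_n\times K_n$.

Subtraction $K_n\times K_n\to K_{2n}$ is continuous, because it lifts to a continuous map $B_n\times B_n\to B_{2n}$. Thus $G$ is a Hausdorff topological group. It is connected, because each $K_n$ is connected.

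*Step 2: $G$ is locally compact.* Deducing local compactness from a dimension bound is an idea of Gleason and Palais [18]. Here it takes an elementary form.

Call $\psi:[0,1]^k\to G$ *liftable* if $\psi=\sigma_n\circ\varphi$ for some $n$ and some continuous $\varphi$. Sums and differences of liftable maps are liftable. Call $\psi$ *separated* if opposite faces have disjoint images. For $k=0$ this condition is vacuous.

If $\psi$ is liftable and separated, then $k\le 2r+2$. Otherwise Lemma 1, applied to $(a_n,a_n)\circ\varphi$, would contradict Eq. (6).

Choose a liftable separated $\psi$ with $k$ maximal. Let $K$ be its image, and let $H_i^0,H_i^1$ be the images of the $i$-th pair of opposite faces. By compactness there is an open neighbourhood $U$ of $0$ such that
$$
(H_i^0+U)\cap(H_i^1+U)=\emptyset\qquad(i=1,\dots,k).
$$
Let $h$ be a liftable path in $U$ with $h(0)=0$. The map $(\tau,\tau')\mapsto\psi(\tau)+h(\tau')$ is liftable on $[0,1]^{k+1}$, and it separates the first $k$ pairs of faces. By maximality, the images $K$ and $K+h(1)$ of the last pair meet. Hence $h(1)\in K-K$.

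The set $O$ of all such endpoints $h(1)$ contains $0$, and it is open. Indeed, suppose that $\sigma_n(z)=h(1)\in O$. Take a convex neighbourhood of $z$ in $B_n$ that $\sigma_n$ maps into $U$. For $z'$ in this neighbourhood, the path
$$
\tau\mapsto h(\min\{2\tau,1\})+\sigma_n\big(z+\max\{2\tau-1,0\}(z'-z)\big)-\sigma_n(z)
$$
is liftable, stays in $U$ and ends at $\sigma_n(z')$. So the compact set $K-K$ is a neighbourhood of $0$.

*Step 3: $G$ is a vector space.* A connected locally compact abelian group is topologically isomorphic to $\mathbb R^m\times C$ with $C$ compact [19, Theorem 9.14].

The dilations $D_t([x]-[y])=[tx]-[ty]$ are continuous automorphisms of $G$. They preserve $C$, since $C$ is the largest compact subgroup. Choose $n$ with $C\subset K_n$. For any neighbourhood $U$ of $0$ and all small $t$, we have $tB_n\subset\sigma_n^{-1}(U)$. Therefore $C=D_tC\subset U$. It follows that $C=\{0\}$, that $G=\mathbb R^m$, and that each $D_t$ is linear.

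*Step 4: the power sums.* Let $f(\xi)\in\mathbb R^m$ be the class of the configuration with the single entry $\xi$. Then $f$ is continuous, $f(0)=0$, and
$$
f(t\xi)=D_tf(\xi),\qquad [x]=\sum_i f(x_i).
$$
The values of $f$ generate $G$, so its components are linearly independent. Let $V$ be their span.

Suppose that $\phi$ is continuous, $\phi(0)=0$, and $\sum_i\phi(x_i)$ is constant on the classes of $\sim$. This sum defines a continuous homomorphism $G\to\mathbb R$, which must be linear. Hence $\phi\in V$.

In particular, $V$ contains $\phi(\xi)=\xi$. Lemma 2 gives $V=V_Q$, and Eq. (4) follows. So does Eq. (5), with $F$ continuous on $Z_Q(\Delta_n)$ because $Z_Q:\Delta_n\to Z_Q(\Delta_n)$ is a quotient map.

*Step 5: the number of parameters.* For any admissible $Q$, the vector $Z_Q(tq)$ is a linear function of $Z_Q(q)$. Hence every function of the form (5) satisfies [MSK3] with $A_n(q)=\sum_i(f_1(q_i),\dots,f_d(q_i))$. It plainly satisfies [MSK1] and [MSK2], and Eq. (4) plainly implies [MSK4]. This proves the converse statements.

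The derivatives $f_0',\dots,f_d'$ are linearly independent, because $V_Q$ contains no nonzero constant. Thus there is $\zeta\in(0,\infty)^{d+1}$ with
$$
\det\big[f_j'(\zeta_i)\big]\ne0. \tag{7}
$$
By dilation invariance, every positive multiple of $\zeta$ has the same property. Taking $|\zeta|=1$, we find that $Z_Q$ is injective on a small $d$-dimensional cube in $\Delta_{d+1}$. By Eq. (4), any $A_{d+1}$ as in [MSK3] is injective on this cube too. Lemma 1 gives $d\le r$. Thus $d$ is the least possible $r$.

If $Q'$ also satisfies Eq. (4), the same argument gives $\deg Q'=d$, and Step 4 gives $V_{Q'}\subset V_Q$. Hence $Q'=Q$. This proves (i).

*Step 6: analyticity implies cancellation.* Suppose that $x\oplus u\sim y\oplus u$. Removing one entry at a time, we may assume that $u$ is a single positive number. We may also assume that $|x|=|y|>0$.

Fix $N\ge r+2$. On $\Omega=(0,\infty)^N$, consider the family $\mathcal F$ of analytic functions consisting of $|z|$ and the components of all $\hat S(z\oplus w)$ with $|w|>0$. Let $E(z)$ be the span of their gradients at $z$, and put $k=\max_z\dim E(z)$.

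Some $k$ members of $\mathcal F$ are jointly injective on a small $k$-dimensional cube. By Eq. (6), so is $a_N$. Lemma 1 gives $k\le r+1<N$.

Choose $z$ with $\dim E(z)=k$. Some coordinate vector lies outside $E(z)$, and by symmetry we may take it to be the first. Since $\hat S(tz\oplus w)=\hat S(z\oplus w/t)$, we have $E(tz)=E(z)$. We may therefore also arrange that $z_1=u$.

Choose $\phi_1,\dots,\phi_k\in\mathcal F$ with independent gradients at $z$. Complete $\phi_1,\dots,\phi_k,z_1$ to a coordinate system on a coordinate box around $z$. By the maximality of $k$, every member of $\mathcal F$ depends only on $\phi_1,\dots,\phi_k$ in this box.

Thus each $z'$ in the box is interchangeable with some $z''$ whose first entry is $u$. It follows that
$$
\hat S(x\oplus z')=\hat S(x\oplus z'')=\hat S(y\oplus z'')=\hat S(y\oplus z').
$$
The equality of the two outer terms extends to all $z'\in\Omega$ by analyticity, and to $[0,\infty)^N\setminus\{0\}$ by continuity. Since $N$ is arbitrarily large, $x\sim y$. ∎

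## IV. Trace-form entropies and other special cases

### A. Trace form without cancellation

For trace-form entropies, [MSK4] can be dropped. It is also enough to test products with uniform distributions $u_m=(1/m,\dots,1/m)$ at two incommensurate scales. This is an $r$-statistic version of the hypothesis of Bom and Bessa [15], and we use their density argument for the two scales.

**Theorem 2.** *Let $S(p)=\sum_i s(p_i)$, with $s$ real and continuous on $[0,1]$ and $s(0)=0$. Let $b,c\ge2$ be integers with $\ln b/\ln c$ irrational. The following are equivalent.*

*(a) [MSK3] holds for some $r$.*

*(b) For some $r$, there are continuous maps $A_n:\Delta_n\to\mathbb R^r$ such that $A_n(q)$ determines $S(q\otimes u_m)$ for all $m=b^ic^j$ with integers $i,j\ge0$.*

*(c) Near $0$, the function $s$ coincides with an element of $V_Q$ for some admissible $Q$.*

*In (c) one can take $\deg Q\le r$, with $r$ as in (a) or (b). If [MSK4] also holds, the coincidence extends to all of $[0,1]$.*

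**Proof.** *(a)⇒(b).* The value $A_n(q)$ determines $\sum_i s(tq_i)$ for $t<1$, and by continuity for $t=1$. Now use $S(q\otimes u_m)=m\sum_i s(q_i/m)$.

*(b)⇒(c).* For $x\in[0,\infty)^n$ with $|x|\le1$, the continuous quantity
$$
\big(|x|,\ A_{n+1}(x,1-|x|)\big)\in\mathbb R^{r+1} \tag{8}
$$
determines $\sum_i s(x_i/m)$ for every $m=b^ic^j$.

Put $k=r+2$, $N=4k+1$ and $\delta=1/(kN)$. Let $W$ be the span of the functions $\xi$ and $s(\xi/m)$, restricted to $[0,\delta]$. We claim that $\dim W\le r+1$.

Otherwise, take $\gamma=(\gamma_1,\dots,\gamma_k)$ with linearly independent components in $W$. As in Auerbach's lemma, choose $\xi_1,\dots,\xi_k\in[0,\delta]$ maximizing $|\det(\gamma(\xi_1),\dots,\gamma(\xi_k))|$. After a linear change of $\gamma$, the vectors $\gamma(\xi_i)$ are the coordinate vectors. Cramer's rule then gives $\|\gamma\|_\infty\le1$ on $[0,\delta]$.

For $\tau\in[0,1]^k$, let $x(\tau)$ have the $kN$ entries
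$$
\xi_i\min\{1,\max\{0,N\tau_i-j\}\},\qquad 1\le i\le k,\quad 0\le j<N .
$$
Its mass is at most $1$. For each $i$, the entries consist of $\lfloor N\tau_i\rfloor$ copies of $\xi_i$, at most one intermediate value, and zeros. Hence
$$
\Big\|\sum_l\gamma(x_l(\tau))-N\tau\Big\|_\infty\le 2k<N/2 .
$$
The sum therefore takes different values on opposite faces. But it is determined by the quantity (8), which contradicts Lemma 1. This proves the claim.

Choose $f$ whose components give a basis of the germs at $0$ of the elements of $W$. Dilation by $1/b$ and by $1/c$ acts injectively on this space of germs. So there are commuting invertible matrices $T_b,T_c$ such that, near $0$,
$$
f(\xi/b)=T_bf(\xi),\qquad f(\xi/c)=T_cf(\xi).
$$
Extend this germ continuously to $(0,\infty)$ by $f(\xi)=T_b^{-j}f(\xi/b^j)$ for large $j$. Both identities then hold everywhere.

The span of the components is thus invariant under dilation by $b^ic^j$ for all $i,j\in\mathbb Z$. These numbers are dense in $(0,\infty)$, and a finite-dimensional space of functions is closed under pointwise limits. So the span is invariant under all dilations. Lemma 2 gives (c), with $\deg Q\le r$.

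*(c)⇒(a).* Write $s=\phi+\rho$, where $\phi\in V_Q$ and $\rho=0$ on $[0,1/J]$ for some integer $J$. Then $Z_Q(q)$ and the $J$ largest entries of $q$ are continuous statistics that determine $\sum_i s(tq_i)$ for all $t\le1$.

*The last assertion.* Assume [MSK4], and suppose that $Z_Q(x)=Z_Q(y)$. For a sufficiently large single entry $u$, all entries of $x$ and $y$ fall below $1/J$ after normalization. So $x\oplus u\sim y\oplus u$, and hence $x\sim y$. If $|x|<1$, adjoining the entry $1-|x|$ gives $\sum_i\rho(x_i)=\sum_i\rho(y_i)$.

Fix $\xi\in(0,1)$, and choose $\zeta$ as in Eq. (7) with $|\zeta|<\min\{1/J,1-\xi\}$. For $\xi'$ near $\xi$, the inverse function theorem gives $\zeta'$ near $\zeta$ with $Z_Q(\xi'\oplus\zeta')=Z_Q(\xi\oplus\zeta)$. Therefore $\rho(\xi')=\rho(\xi)$. So $\rho$ is locally constant on $(0,1)$, and it vanishes. ∎

For $r=1$, Refs. [14,15] obtain the generator on all of $[0,1]$ under their additional hypotheses. Some additional hypothesis is necessary for this: $s(\xi)=\min\{\xi,1-\xi\}$ satisfies (a) with $A_n(q)=\max_i q_i$.

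### B. The parameters allowed by maximality

We have not yet used the SK maximality axiom, $S(p)\le S(u_n)$ for $p\in\Delta_n$.

**Theorem 3.** *Let $Q$ be admissible and nonconstant, and let $a$ be the least real part of its roots. Then $Q$ is the polynomial of a trace-form entropy satisfying [MSK1]–[MSK4] and maximality if and only if the following holds: $a$ is itself a root, and no root with real part $a$ has greater multiplicity. In that case the generator can be chosen strictly concave, with $s(0)=s(1)=0$.*

**Proof.** By Theorem 2, the generator of such an entropy lies in $V_{Q'}$ for some admissible $Q'$. Subtracting a multiple of $x$ changes $S$ by a constant, so we may assume that $s(1)=0$.

For such a generator, $x\sim y$ holds exactly when the masses agree and $\sum_i s(tx_i)=\sum_i s(ty_i)$ for all small $t$. By analyticity this then holds for all $t$. So if the polynomial of $S$ is $Q$, the space $V_Q$ is the span of $x$ and the dilates of $s$, by Lemma 2 and the uniqueness in Theorem 1. In other words, $Q$ is the admissible polynomial of least degree with $s\in V_Q$.

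Put
$$
h=-x^2s''=-\theta(\theta-1)s .
$$
The operator $\theta$ is invertible on $V_Q$. Hence $s\mapsto h$ is a bijection from $\{s\in V_Q:s(1)=0\}$ onto the solutions of $Q(\theta)h=0$. The polynomial of $S$ is $Q$ exactly when $Q$ is the minimal annihilating polynomial of $h$.

Let $\mu$ be the greatest multiplicity among the roots with real part $a$.

*Necessity.* The second-order condition for a maximum at $u_n$ gives $h(1/n)\ge0$ for $n\ge2$. As $\tau\to\infty$,
$$
h(e^{-\tau})=e^{-a\tau}\tau^{\mu-1}\big(T(\tau)+o(1)\big).
$$
Here $T$ is a nonzero real trigonometric polynomial. Its frequencies are, up to sign, the imaginary parts of the roots with real part $a$ and multiplicity $\mu$.

The gaps of the sequence $\ln n$ tend to zero, and $T$ is uniformly continuous. Hence $\liminf_{\tau\to\infty}T(\tau)\ge0$. If $T$ had mean zero, then $|T|$ and $T^2$ would also have mean zero, forcing $T=0$. So $T$ has a nonzero constant term, and $a$ is a root of multiplicity $\mu$.

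*Sufficiency.* Choose a real $h_1$ with minimal polynomial $Q(\lambda)/(\lambda-a)^\mu$. By the hypothesis, $|h_1(x)|\le Cx^a(1+|\ln x|^{\mu-1})$ on $(0,1]$. For small $\varepsilon>0$, the function
$$
h=x^a\big(1+(-\ln x)^{\mu-1}\big)+\varepsilon h_1
$$
is positive on $(0,1]$ and has minimal polynomial $Q$. The corresponding $s$ is strictly concave, so maximality follows from Jensen's inequality. The other axioms follow from Theorem 1. ∎

### C. Examples

*One statistic.* Under [MSK1]–[MSK4] with $r=1$, the entropy is a function of $\sum_i p_i^\alpha$ for some $\alpha>0$, or of the BGS entropy. This covers the entropies of Rényi, Tsallis and Sharma–Mittal.

*Two statistics.* Theorem 3 excludes a complex conjugate pair. A trace-form entropy satisfying [MSK1]–[MSK4] with $r=2$, maximality and $s(1)=0$ therefore has
$$
s(x)=c_1(x^\alpha-x)+c_2(x^\beta-x),\qquad \alpha,\beta>0,
$$
or one of the confluent forms
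$$
c_1(x^\alpha-x)+c_2x^\alpha\ln x,\qquad c_1(x^\alpha-x)+c_2x\ln x,\qquad c_1x\ln x+c_2x\ln^2x .
$$
The STM entropy is the case $c_1=-c_2$ of the first formula. When $\alpha,\beta,1$ are distinct, no single continuous statistic suffices for it.

*Three statistics.* Complex exponents first appear here. The choice $-x^2s''=x^a(1+\varepsilon\cos(\omega\ln x))$, with $a,\omega>0$ and $0<\varepsilon<1$, gives a strictly concave log-periodic entropy. Its polynomial is $Q=(\lambda-a)\big((\lambda-a)^2+\omega^2\big)$.

*No finite number of statistics.* Consider $s(x)=x(-\ln x)^\delta$ with $\delta>0$ [20]. For integer $\delta$ we have $Q=(\lambda-1)^\delta$, so exactly $\delta$ statistics are needed. For other $\delta$, the derivatives of $\tau^\delta$ are linearly independent. Condition (c) then fails, and no finite number suffices.

*Cancellation cannot be omitted from Theorem 1.* The entropy $-\ln\max_i p_i$ satisfies maximality and [MSK1]–[MSK3] with $r=1$, but it is not a function of any $Z_Q$. To see this, take $\zeta$ as in Eq. (7), small enough that $\xi=1-|\zeta|$ is the strictly largest entry of $\xi\oplus\zeta$. One can vary $\xi$ while adjusting $\zeta$ to keep $Z_Q$ fixed.

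## V. On the multi-parameter Shannon additivity

No additivity formula was assumed in Theorem 1, but one follows from it. Let $M$ be a real $d\times d$ matrix with characteristic polynomial $Q$ and a cyclic vector $v$. The companion matrix of $Q$ is one choice. Define
$$
\mathbf s_M(x)=x\int_x^1\xi^{M-2}v\,d\xi,\qquad \mathbf S_M(p)=\sum_i\mathbf s_M(p_i).
$$
If $1$ is not an eigenvalue of $M$, then
$$
\mathbf S_M(p)=(M-1)^{-1}\Big(1-\sum_i p_i^M\Big)v .
$$
This is Tsallis' entropy with a matrix index.

We have $(\theta-1)\mathbf s_M=-x^Mv$, and the components of $x^Mv$ are linearly independent because $v$ is cyclic. Hence $x$ and the components of $\mathbf s_M$ form a basis of $V_Q$. Equation (5) therefore says that **$S$ is a function of $\mathbf S_M$**.

Splitting the integral for $\mathbf s_M(xy)$ at $x$ gives $\mathbf s_M(xy)=y\,\mathbf s_M(x)+x^M\mathbf s_M(y)$. Summing over a tree, we obtain
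$$
\mathbf S_M(p_{ij})=\mathbf S_M(p)+\sum_i p_i^M\,\mathbf S_M(q^i). \tag{9}
$$
This is Suyari's additivity [8] with its index replaced by a matrix. Thus every grouping law satisfying our axioms is induced by the linear law (9).

Wada and Suyari derived their additivity from the Leibniz rule of a first-order difference operator. They also observed that this construction allows at most two parameters [9]. Higher-order differences remove that restriction.

Suppose that the roots $\alpha_1,\dots,\alpha_d$ of $Q$ are real. Let $M$ have these roots on the diagonal and ones immediately below it, and let $v$ be the first coordinate vector. By Opitz's formula [21], the $(k,j)$ entry of $\phi(M)$ is the divided difference $\phi[\alpha_j,\dots,\alpha_k]$ for $j\le k$. The components of $\mathbf S_M$ are therefore
$$
S_k(p)=-g_p[1,\alpha_1,\dots,\alpha_k].
$$
Equation (9) becomes
$$
S_k(p_{ij})=S_k(p)+\sum_i\sum_{l=1}^k (p_i^\lambda)[\alpha_l,\dots,\alpha_k]\;S_l(q^i),
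$$
where the divided difference is taken in $\lambda$. This is the Leibniz rule for divided differences, applied to $\sum_i p_i^\lambda g_{q^i}(\lambda)$. For $(\alpha_1,\alpha_2)=(\alpha,\beta)$, the STM entropy is the combination
$$
S_{\alpha,\beta}=-g_p[\alpha,\beta]=S_1+(\beta-1)S_2 .
$$

## VI. Conclusion

We have replaced the two-parameter Shannon additivity by the requirement that a branch be summarized by finitely many continuous statistics. Under cancellation, and in particular for every entropy analytic in the interior of the simplices, this forces the entropy to be a function of a Tsallis entropy with a matrix index. The size of the matrix is the least number of statistics needed, and its characteristic polynomial is unique.

In the trace-form class we have classified the solutions without cancellation and determined which polynomials are compatible with maximality. Every finite number of parameters occurs. For entropies that are neither of trace form nor cancellative, such as the min-entropy, we have not obtained a classification.
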